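\documentclass[amsmath,amssymb,aps,pra]{revtex4}
\usepackage{bm}
\usepackage{amsfonts}
\begin{document}

\title{Unidirectional beams of electromagnetic radiation carrying angular momentum:\\ A complete orthonormal set of photon wave functions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light emerging from an optical instrument has finite energy and its wave vectors lie in a cone. For a cone of any opening angle, in particular for the forward half-space, we construct a complete orthonormal set of photon wave functions with definite helicity and angular momentum. Their Riemann-Silberstein vectors are exact, regular, finite-energy solutions of the Maxwell equations, given everywhere by rational functions of the coordinates and of one square root. These pulsed beams can be made nearly monochromatic at any divergence, and the exact Laguerre-Gauss beams are recovered from them in a limit. A second complete orthonormal set, also made of elementary functions, falls off in all directions at least as fast as $\exp(-{\rm const}\,r^\alpha)$ with any prescribed $\alpha<1$. Both results are sharp: a finite-energy field with wave vectors confined to a cone can be neither rational nor exponentially localized.
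\end{abstract}
\maketitle

\section{Introduction}

{\em ``\dots it is crucial whether the plane-wave constituents of a localized wavepacket propagate only in the positive $z$-direction or, also, backward.''} This remark of Besieris and Saari \cite{bs} points to a weakness of many exact models of light beams. Light that has passed through a lens contains no backward waves, and it carries finite energy. One would like to expand it in modes that have the same two properties and that are, like the Laguerre-Gauss (LG) modes of paraxial optics, explicit, orthonormal, and complete.

Bialynicki-Birula and Bialynicka-Birula \cite{bb} connected classical beams with photon states through the Riemann-Silberstein (RS) vector, and they found LG beams that solve the Maxwell equations exactly. Three features keep those beams from serving as such modes. Their total energy is infinite, beams with different radial indices are not orthogonal, and every beam contains backward waves, which become significant under tight focusing. These obstacles have been overcome only in part. Superpositions of focus wave modes have finite energy \cite{ziol}, but they retain the backward waves. Complete orthogonal sets in closed form are known, namely the monochromatic complex-focus bases \cite{ma,ga} and the rational knot basis \cite{lz,kl}, but their members contain plane waves moving in both directions. Exact solutions free of backward waves are also known \cite{expb,zr,wk,lekner,spk,bba,bs,psk}, but to our knowledge they have not been assembled into a complete orthonormal set. We shall remove all three obstacles at once. For every angular aperture we give an orthonormal basis of photon states with definite helicity and angular momentum, whose fields contain nothing more complicated than one square root. We then recover the exact LG beams, construct a second basis with almost exponential localization, and prove that the square root cannot be removed and that exponential localization cannot be reached.

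The work closest to ours is that of Besieris and Saari \cite{bs}, who added an azimuthal dependence to the unidirectional pulses of Refs.~\cite{wk,lekner,spk,bba}. Our scalar wave packets of Section \ref{three} are their solutions, which are in turn superpositions of the exponential beams \cite{expb}. The passage from the half-space to a cone, by a Lorentz boost, was made for the simplest pulse by Plachenov, So, and Kiselev \cite{psk}. We derive these wave packets here because we need their exact plane-wave content. The new results are the bases built from them, the limits of these bases, and the exclusion of rational fields. The bound on localization adapts an argument of Ref.~\cite{loc}.

\section{Electromagnetic field with a finite aperture}\label{two}

We use the formalism of Ref.~\cite{bb}. The RS vector ${\bm F}=\sqrt{\epsilon_0/2}\,({\bm E}+ic{\bm B})$ obeys $i\partial_t{\bm F}=c\nabla\times{\bm F}$ and $\nabla\cdot{\bm F}=0$. Every solution of finite energy has the form
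\begin{equation}\label{plane}
{\bm F}({\bm r},t)=\sqrt{\hbar}\int\!\frac{d^3k}{(2\pi)^3}\,{\bm e}({\bm k})\left(\psi^+({\bm k})e^{-i\Phi}+\psi^{-}({\bm k})^*e^{i\Phi}\right),\qquad \Phi=\omega t-{\bm k}\cdot{\bm r},
\end{equation}
where $\omega=ck$ and the unit vector ${\bm e}$ satisfies $i{\bm k}\times{\bm e}=k{\bm e}$. The amplitude $\psi^\sigma$ is the momentum wave function of a photon with helicity $\sigma=\pm1$. The photon number, which is the square of the norm, and the energy are
\begin{equation}\label{norm}
{\cal N}=\sum_\sigma\int\!\frac{d^3k}{(2\pi)^3\omega}\,|\psi^\sigma|^2,\qquad
E=\int\!d^3r\,|{\bm F}|^2=\hbar\sum_\sigma\int\!\frac{d^3k}{(2\pi)^3}\,|\psi^\sigma|^2.
\end{equation}
We denote by $(\rho,\phi,z)$ the cylindrical coordinates of ${\bm r}$ and by $(\theta,\varphi)$ the spherical angles of ${\bm k}$. In terms of $k_\pm=(k\pm k_z)/2$ and $\zeta=e^{i\varphi}\tan(\theta/2)$, we have $k_x+ik_y=2k_+\zeta$ and $k_-=k_+|\zeta|^2$. We choose
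\begin{equation}\label{pol}
{\bm e}({\bm k})=\frac{k_+}{\sqrt2\,k}\,{\bm v}(\zeta),\qquad
{\bm v}(\zeta)={\bm v}_0+{\bm v}_1\zeta+{\bm v}_2\zeta^2=\left(1-\zeta^2,\;i(1+\zeta^2),\;-2\zeta\right).
\end{equation}
This polarization is generated by a Hertz vector along $(1,i,0)$. The constant vector ${\bm v}_d$ has the spin projection $1-d$, so that each term ${\bm v}_d\zeta^d$ carries one unit of total angular momentum. Hence, as in Ref.~\cite{bb},
\begin{equation}\label{mz}
{\hat M}_z\psi^\sigma=\hbar(-i\partial_\varphi+\sigma)\psi^\sigma.
\end{equation}

We shall say that a field has the aperture $\theta_0$, where $0<\theta_0<\pi$, if both amplitudes vanish for $\theta>\theta_0$. For $\theta_0\le\pi/2$ such a field is unidirectional. The normalizable wave functions with a given aperture form a Hilbert space ${\cal H}(\theta_0)$. The variables suited to this space are
\begin{equation}\label{qu}
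\tau=\tan\frac{\theta_0}{2},\qquad \xi=\frac{\zeta}{\tau},\qquad u=\frac{k_-}{\tau^2}=k_+|\xi|^2,\qquad q=k_+-u=k_+(1-|\xi|^2).
\end{equation}
The allowed directions fill the disk $|\xi|<1$, and the cone becomes the quadrant $q>0$, $u>0$. The invariant volume element is flat in these variables,
\begin{equation}
\frac{d^3k}{k}=dk\,dk_z\,d\varphi=4\pi\tau^2d\Gamma,\qquad d\Gamma=\frac{dq\,du\,d\varphi}{2\pi}.
\end{equation}
After the rescaling $\psi^\sigma=(\pi\sqrt{2c}/\tau)f^\sigma$, Eqs.~(\ref{plane}) and (\ref{norm}) give
\begin{equation}\label{cone}
{\bm F}=\frac{\tau\sqrt{\hbar c}}{2\pi}\int\!d\Gamma\,k_+{\bm v}(\tau\xi)\left(f^+e^{-i\Phi}+f^{-*}e^{i\Phi}\right),\qquad
{\cal N}=\sum_\sigma\int\!d\Gamma\,|f^\sigma|^2.
\end{equation}
Orthonormal sets of functions $f$ are easy to find. The problem is to find a complete one for which the first integral is elementary for every member.

\section{Scalar wave packets}\label{three}

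Let us fix a length $a>0$ and a number $\gamma\ge0$, and define
\begin{equation}
s=k_++\gamma u=q+(1+\gamma)u,\qquad \xi^{(l)}=|\xi|^{|l|}e^{il\varphi},
\end{equation}
where $l$ is an integer. For any polynomially bounded function $g$, we consider the following solution of the d'Alembert equation
\begin{equation}\label{chidef}
\chi_l({\bm r},t)=\int\!d\Gamma\,\xi^{(l)}g(q)\,e^{-as-i\Phi}.
\end{equation}
The exponent is $as+i\Phi=k_+Q$, where $Q=A+B|\xi|^2+C\xi+D\xi^*$ and
\begin{equation}
A=a+i(ct-z),\quad B=a\gamma+i\tau^2(ct+z),\quad C=-i\tau(x-iy),\quad D=-i\tau(x+iy).
\end{equation}
The integral will be expressed through the functions
\begin{equation}\label{shmu}
T=A+B,\qquad S=\sqrt{T^2+4\tau^2\rho^2},\qquad h=\frac{T+S}{2},\qquad \mu=h-B.
\end{equation}
Since ${\rm Re}\,T>0$, the radicand is never negative or zero, and we take the principal root. The real part of this root does not decrease when a positive number is added to the radicand. Moreover, ${\rm Im}\,S$ and ${\rm Im}\,T$ have the same sign, so that $|S-T|<|S+T|$. Therefore, at all points of space-time,
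\begin{equation}\label{bounds}
{\rm Re}\,S\ge a(1+\gamma),\qquad {\rm Re}\,h\ge a(1+\gamma),\qquad {\rm Re}\,\mu\ge a,\qquad
\left|\frac{\tau\rho}{h}\right|^2=\left|\frac{S-T}{S+T}\right|<1.
\end{equation}

We first evaluate (\ref{chidef}) for $l\ge0$ and for small, purely imaginary values of $x,y,z,t$. In this case $A$ and $B$ are real, $D=C^*$, the numbers $S,h,\mu$ are positive, and the point $\xi_0=-D/h$ lies in the unit disk. From the relation $h^2-Th+CD=0$ we obtain
\begin{equation}
Q=h|\xi-\xi_0|^2+\mu(1-|\xi|^2),\qquad h(1-|\xi_0|^2)=S.
\end{equation}
In the variables $q$ and $\xi$, the volume element is $d\Gamma=q\,dq\,d^2\xi/[\pi(1-|\xi|^2)^2]$. It keeps its form under the M\"obius transformation of the disk $\xi=(\xi'+\xi_0)/(1+\xi_0^*\xi')$, which gives
\begin{equation}
k_+Q=q(\mu+SV),\qquad d\Gamma=q\,dq\,dV\,\frac{d\arg\xi'}{2\pi},\qquad V=\frac{|\xi'|^2}{1-|\xi'|^2}.
\end{equation}
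Only the factor $\xi^l$ now depends on $\arg\xi'$. It is analytic in $\xi'$, so that its angular average is its value $\xi_0^l$ at $\xi'=0$. The integration over $V$ from $0$ to $\infty$ yields $1/(qS)$, and we are left with the Laplace transform of $g$,
\begin{equation}\label{chi}
\chi_l=\left(\frac{i\tau\rho}{h}\right)^{|l|}e^{il\phi}\,\frac{G(\mu)}{S},\qquad G(\mu)=\int_0^\infty\!dq\,g(q)e^{-q\mu}.
\end{equation}
The integral (\ref{chidef}) is analytic in a complex neighborhood of real space-time, where ${\rm Re}\,Q>a/2$. By (\ref{bounds}), the right hand side of (\ref{chi}) is also analytic near real space-time. The two functions agree for small imaginary coordinates, hence in a complex neighborhood of the origin, and hence at all real points. The formula for $l<0$ follows by the reflection $y\to-y$. For $\tau=\gamma=1$, $g=1$, and $l=0$, we get $\chi_0=1/[2R(R-iz)]$ with $R=\sqrt{(a+ict)^2+\rho^2}$, which is the pulse of Refs.~\cite{spk,bba}.

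Factors of $k_+$, $u$, and $q$ are inserted into the integrand of (\ref{chidef}) by the commuting operators
\begin{equation}\label{ops}
{\hat k}_+=\frac{i}{2}\left(\frac1c\partial_t-\partial_z\right),\qquad
{\hat u}=\frac{i}{2\tau^2}\left(\frac1c\partial_t+\partial_z\right),\qquad {\hat q}={\hat k}_+-{\hat u}.
\end{equation}
Thus, we may multiply the integrand by any polynomial in $q$ and $u$ without losing the closed form.

\section{Orthonormal wave functions in momentum representation}\label{four}

The obvious basis on the quadrant consists of products of Laguerre functions of $q$ and $u$, with the factor $u^{|l|/2}e^{il\varphi}=k_+^{|l|/2}\xi^{(l)}$ familiar from the LG beams. For odd $l$, however, this factor contains $\sqrt{k_+}$, which the operators (\ref{ops}) cannot supply. We shall use instead the integer power $k_+^j$, where
\begin{equation}
j=\lceil|l|/2\rceil.
\end{equation}
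The resulting weight does not factorize in $q$ and $u$, but it does factorize in $s$ and $X=(1+\gamma)u/s$. Variables of this kind are standard for orthogonal polynomials in two dimensions \cite{koorn}. They range over $s>0$ and $0<X<1$, and
\begin{equation}\label{sx}
q=s(1-X),\qquad k_+=s(1-\beta X),\qquad dq\,du=\frac{s\,ds\,dX}{1+\gamma},\qquad \beta=\frac{\gamma}{1+\gamma}.
\end{equation}

We fix two more parameters, the nonnegative integers $b$ and $\nu$. The monic polynomials orthogonal on $(0,1)$ with the weight $X^{|l|}(1-X)^{2b}$, and the squares of their norms, are \cite{szego}
\begin{align}
{\cal J}_n(X)&=(-1)^n\frac{n!\,(n+|l|+2b)!}{(2n+|l|+2b)!}\,P_n^{(|l|,2b)}(1-2X),\\
H_n&=\frac{n!\,(n+|l|)!\,(n+2b)!\,(n+|l|+2b)!}{(2n+|l|+2b)!\,(2n+|l|+2b+1)!},
\end{align}
where $P_n^{(|l|,2b)}$ is the Jacobi polynomial. If $l$ is even or $\beta=0$, we set ${\cal P}_{nl}=(-1)^n{\cal J}_n/\sqrt{H_n}$. Otherwise, the weight must contain the additional factor $1-\beta X$, and we use the formula of Christoffel \cite{szego}
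\begin{equation}\label{chris}
{\cal P}_{nl}=\frac{(-1)^n\tilde{\cal J}_n}{\sqrt{\beta\kappa_nH_n}},\qquad
\tilde{\cal J}_n(X)=\frac{{\cal J}_{n+1}(X)-\kappa_n{\cal J}_n(X)}{X-1/\beta},\qquad
\kappa_n=\frac{{\cal J}_{n+1}(1/\beta)}{{\cal J}_n(1/\beta)}.
\end{equation}
Here $\kappa_n>0$, because all zeros of the ${\cal J}_n$ lie in $(0,1)$, and $\tilde{\cal J}_n$ is a monic polynomial of degree $n$. The identity $(1-\beta X)\tilde{\cal J}_n=\beta(\kappa_n{\cal J}_n-{\cal J}_{n+1})$ shows that, with the modified weight, $\tilde{\cal J}_n$ is orthogonal to all polynomials of lower degree and has the squared norm $\beta\kappa_nH_n$. In every case, the functions
\begin{equation}\label{theta}
\Theta_{nl}(X)=X^{|l|/2}(1-X)^b(1-\beta X)^{j-|l|/2}\,{\cal P}_{nl}(X),\qquad n=0,1,\dots,
\end{equation}
are orthonormal with respect to $dX$. They are complete, since polynomials are dense for any integrable weight on a finite interval. In the variable $s$ we use the Laguerre functions
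\begin{equation}\label{lag}
R^N_p(s)=(2a)^{N+1}\sqrt{\frac{p!}{(p+2N+1)!}}\;s^Ne^{-as}L_p^{2N+1}(2as),\qquad p=0,1,\dots,
\end{equation}
which for each $N\ge0$ are orthonormal and complete with respect to $s\,ds$ \cite{szego}.

Our wave functions are the products
\begin{equation}\label{basis}
f_{pnl}=\sqrt{1+\gamma}\;R^N_p(s)\,\Theta_{nl}(X)\,e^{il\varphi},\qquad N=\nu+b+j+n.
\end{equation}
The dependence of $N$ on $n$ and $l$ does not affect orthonormality. In the scalar product of two such functions, the integration over $\varphi$ enforces $l=l'$ and the integration over $X$ then enforces $n=n'$. The two values of $N$ are now equal, and the integration over $s$ gives $\delta_{pp'}$. To prove completeness, suppose that a square integrable $f$ is orthogonal to all $f_{pnl}$. For fixed $n$ and $l$, its projection on $\Theta_{nl}e^{il\varphi}$ is a function of $s$ orthogonal to all $R^N_p$, so that it vanishes almost everywhere. Since this holds for all $n$ and $l$, we have $f=0$.

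The value of $N$ has been chosen to cancel all negative powers of $s$. Indeed, by (\ref{qu}) and (\ref{sx}), the factor in front of ${\cal P}_{nl}$ in (\ref{theta}) equals $(1+\gamma)^{|l|/2}|\xi|^{|l|}k_+^jq^b/s^{j+b}$. Therefore,
\begin{equation}\label{fpoly}
f_{pnl}=\xi^{(l)}\,k_+^j\,q^b\,\Pi_{pnl}(q,u)\,e^{-as},
\end{equation}
where
\begin{equation}\label{bigpi}
\Pi_{pnl}(q,u)=(2a)^{N+1}\sqrt{\frac{(1+\gamma)^{|l|+1}\,p!}{(p+2N+1)!}}\;L_p^{2N+1}(2as)\;s^{\nu+n}\,{\cal P}_{nl}\!\left(\frac{(1+\gamma)u}{s}\right)
\end{equation}
is a polynomial in $q$ and $u$ of degree $\nu+n+p$.

\section{Exact Laguerre-Jacobi (LJ) beams}\label{five}

Let ${\bm F}^\sigma_{pnl}$ be the RS vector (\ref{cone}) with $f^\sigma=f_{pnl}$ and $f^{-\sigma}=0$. We shall call these fields the LJ beams. The polarization vector multiplies (\ref{fpoly}) by $\xi^d$, where $d=0,1,2$, and
\begin{equation}
\xi^d\xi^{(l)}=(u/k_+)^{d'}\xi^{(l+d)},\qquad d'=\min\{d,\max(0,-l)\}.
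\end{equation}
The total power of $k_+$ in the integrand is $j+1-d'$. It is never negative, because $d'=0$ for $l\ge0$, while $j\ge1$ and $d'\le2$ for $l<0$. All integrals are thus of the type evaluated in Section \ref{three}, and we obtain
\begin{equation}\label{lj}
{\bm F}^+_{pnl}=\frac{\tau\sqrt{\hbar c}}{2\pi}\,\Pi_{pnl}({\hat q},{\hat u})\sum_{d=0}^2\tau^d{\bm v}_d\,{\hat k}_+^{\,j+1-d'}\,{\hat u}^{d'}\chi_{l+d},\qquad
\chi_l=\left(\frac{i\tau\rho}{h}\right)^{|l|}\frac{b!\,e^{il\phi}}{S\mu^{b+1}}.
\end{equation}
Since $f_{pnl}^*=f_{p,n,-l}$, the beams of the opposite helicity are
\begin{equation}\label{ljm}
{\bm F}^-_{pnl}({\bm r},t)={\bm F}^+_{p,n,-l}(-{\bm r},-t).
\end{equation}

The derivatives in (\ref{lj}) can be carried out to all orders. We substitute ${\hat u}={\hat k}_+-{\hat q}$ and note that ${\hat q}$ merely raises $b$ by one in $\chi_l$. The operator ${\hat k}_+$ acts as $-\partial/\partial T$ at fixed $B$. Since $h$ and $h-S$ are the roots of $\Delta(\lambda)=\lambda^2-T\lambda-\tau^2\rho^2$, we have
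\begin{equation}
\left(-\frac{\partial}{\partial T}\right)^K\frac{1}{Sh^{|l|}\mu^{b+1}}
=\mathop{\rm Res}_{\lambda=h}\frac{K!\,(-\lambda)^K}{\lambda^{|l|}(\lambda-B)^{b+1}\Delta(\lambda)^{K+1}}.
\end{equation}
For $K=0$ this is the residue at a simple pole, and the general case follows by differentiation under the contour integral. Putting $\lambda=h-\delta$, we find that the residue is $K!$ times the coefficient of $\delta^K$ in $(h-\delta)^{K-|l|}(\mu-\delta)^{-b-1}(S-\delta)^{-K-1}$. Hence,
\begin{equation}\label{sum}
{\hat k}_+^K\chi_l=\chi_l\,\frac{K!\,h^K}{S^K}\sum_{m_1+m_2+m_3=K}
\frac{(|l|-K)_{m_1}\,(b+1)_{m_2}\,(K+1)_{m_3}}{m_1!\,m_2!\,m_3!\;h^{m_1}\mu^{m_2}S^{m_3}},
\end{equation}
where $(x)_m=x(x+1)\cdots(x+m-1)$. By (\ref{bounds}), none of the denominators can vanish. The energy (\ref{norm}) is finite, because $k\le(1+\tau^2)s$ in the cone and the functions (\ref{lag}) decrease exponentially. We have thus reached our main result.

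{\em For every aperture $0<\theta_0<\pi$, and for every choice of $a,\gamma,b,\nu$, the LJ beams (\ref{lj}) and (\ref{ljm}) are regular solutions of the Maxwell equations with finite energy, helicity $\sigma$, and angular momentum $\hbar(l+\sigma)$. The components of each beam are rational functions of $x,y,z,t$ and of one square root ($S$ for $\sigma=1$ and $S^*$ for $\sigma=-1$). Their photon wave functions form an orthonormal basis of ${\cal H}(\theta_0)$.}

For example, when $\nu=p=n=0$ and $l\ge0$, the polynomial (\ref{bigpi}) is a constant and
\begin{equation}
{\bm F}^+_{00l}={\rm const}\left(\frac1c\partial_t-\partial_z\right)^{j+1}
\left[\frac{\zeta_0^{\,l}\,{\bm v}(\zeta_0)}{S\mu^{b+1}}\right],\qquad \zeta_0=\frac{i\tau^2(x+iy)}{h}.
\end{equation}
The vector in square brackets is a null field, of the kind studied in Ref.~\cite{bs}.

\section{Spectra of LJ beams and the Laguerre-Gauss limit}\label{six}

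In the state (\ref{basis}), the variables $s$ and $X$ are statistically independent. The three-term recurrence relation for the Laguerre polynomials gives
\begin{equation}\label{mom}
\langle s\rangle=\frac{p+N+1}{a},\qquad \langle s^2\rangle-\langle s\rangle^2=\frac{p^2+(2p+1)(N+1)}{2a^2}.
\end{equation}
The interpretation is simplest for $\gamma=\tau^2$. Then $s=k$ and $X=\sin^2(\theta/2)/\sin^2(\theta_0/2)$, so that $p$ counts the zeros of the spectrum and $n$ counts the dark rings in the angular distribution. The mean energy of the photon and its relative bandwidth are
\begin{equation}
E=\frac{\hbar c\,(p+N+1)}{a},\qquad \frac{\Delta\omega}{\langle\omega\rangle}=\frac{\sqrt{p^2+(2p+1)(N+1)}}{\sqrt2\,(p+N+1)}.
\end{equation}
The angular distribution does not depend on $\nu$ or $a$. By increasing these two parameters together, we can make a given beam as nearly monochromatic as we wish, at a fixed frequency and a fixed divergence, however large that divergence may be.

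The LG profile emerges for large $b$. In the variable $Y=2bX$, the polynomials ${\cal P}_{nl}$ are orthogonal with the weight $Y^{|l|}U_b^2$, where $U_b=(1-Y/2b)^b(1-\beta Y/2b)^{j-|l|/2}$ for $Y<2b$ and $U_b=0$ otherwise. The inequality $0\le e^{-x}-(1-x/b)^b\le x^2e^{-x}/b$, valid for $0\le x\le b$ and $b\ge1$, implies that
\begin{equation}
0\le e^{-Y/2}-U_b(Y)\le\frac{Y+Y^2}{b}\,e^{-Y/2}\qquad{\rm for\ all\ }Y\ge0.
\end{equation}
Each moment of the weight, therefore, differs from that of $Y^{|l|}e^{-Y}$ by $O(1/b)$. The coefficients of an orthonormal polynomial are smooth functions of finitely many moments, and so
\begin{equation}\label{lgl}
\left|\frac{\Theta_{nl}(Y/2b)}{\sqrt{2b}}-\sqrt{\frac{n!}{(n+|l|)!}}\,Y^{|l|/2}e^{-Y/2}L_n^{|l|}(Y)\right|
\le\frac{\rm const}{b}\,(1+Y)^{n+2}\,Y^{|l|/2}e^{-Y/2}.
\end{equation}
Here $\Theta_{nl}$ is extended by zero, and the constant depends only on $n$ and $l$. Replacing $\Theta_{nl}$ by the LG profile changes the photon state by $O(1/b)$ in norm, and this estimate holds at all times.

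To recover the exact LG beams of Ref.~\cite{bb}, with the width $w$ and the frequency $\Omega=ck_0$, we set
\begin{equation}
\gamma=0,\qquad p=0,\qquad \tau^2=\frac{b}{(wk_0)^2},\qquad a=\frac{N+3}{k_0},
\end{equation}
and let $b\to\infty$. Now $s=k_+$ and $Y=2(wk_0)^2|\zeta|^2$, while the aperture opens to $\pi$. The integration over $k_+$ in (\ref{cone}) has the weight $k_+^{N+2}e^{-ak_+}$. After normalization, this is a gamma distribution with the mean $k_0$ and the variance $k_0^2/(N+3)$. At fixed $\zeta$, the replacement of $k_+$ by $k_0$ changes $\Phi$ by at most $|k_+-k_0|(1+|\zeta|^2)(c|t|+r)$. Together with (\ref{lgl}) and $N\ge b$, this shows that a suitable multiple of ${\bm F}^+_{0nl}$ tends to
\begin{equation}\label{limit}
\int\!d^2\zeta\;{\bm v}(\zeta)\,|\zeta|^{|l|}e^{il\varphi}\,L_n^{|l|}(Y)\,e^{-Y/2}\,e^{-i\Phi}\Big|_{k_+=k_0},
\end{equation}
with an error $O(b^{-1/2})$ in every bounded region of space-time.

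The exact LG beam with $\sigma=1$ and the indices $n',m\ge0$ has the weight $\delta(k_+-k_0)k_-^{n'+m/2}e^{im\varphi}e^{-w^2k_0k_-}$. Its Hertz vector points along the $z$ axis, which gives the polarization $-2k_+^2\zeta^*{\bm v}(\zeta)$. Up to a constant, its RS vector is thus the integral (\ref{limit}) with $|\zeta|^{|l|}e^{il\varphi}L_n^{|l|}(Y)$ replaced by $\zeta^*\zeta^m|\zeta|^{2n'}$. Expanding a power of $Y$ in Laguerre polynomials, we see that it is a finite linear combination of the limits (\ref{limit}) with $l=m-1$. The case $\sigma=-1$ follows from (\ref{ljm}).

\section{Quantization in terms of LJ beams}\label{seven}

The RS operator is obtained from (\ref{plane}) by the substitutions $\psi^+\to{\hat a}({\bm k})$ and $\psi^{-*}\to{\hat b}^\dagger({\bm k})$, where $[{\hat a}({\bm k}),{\hat a}^\dagger({\bm k}')]=(2\pi)^3\omega\,\delta^{(3)}({\bm k}-{\bm k}')$ and likewise for ${\hat b}$ \cite{bb}. Our wave functions $\psi_{pnl}=(\pi\sqrt{2c}/\tau)f_{pnl}$ are orthonormal, so that they define a countable set of independent oscillators,
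\begin{equation}
{\hat a}^\dagger_{pnl}=\int\!\frac{d^3k}{(2\pi)^3\omega}\,\psi_{pnl}({\bm k})\,{\hat a}^\dagger({\bm k}),\qquad
[{\hat a}_{pnl},{\hat a}^\dagger_{p'n'l'}]=\delta_{pp'}\delta_{nn'}\delta_{ll'},
\end{equation}
and the same formulas hold for ${\hat b}$. By completeness, the part of the field operator that comes from the cone is
\begin{equation}\label{fop}
{\hat{\bm F}}_{\theta<\theta_0}({\bm r},t)=\sum_{p,n,l}\left({\bm F}^+_{pnl}({\bm r},t)\,{\hat a}_{pnl}+{\bm F}^-_{pnl}({\bm r},t)\,{\hat b}^\dagger_{pnl}\right).
\end{equation}
The remaining directions form a cone around the negative $z$ axis. It is covered by the LJ beams with the aperture $\pi-\theta_0$, rotated by $\pi$ around the $x$ axis. The two families together form an orthonormal basis for {\em all} one-photon states. For $\theta_0=\pi/2$, the whole free field is resolved into algebraic modes, each made only of forward waves or only of backward waves.

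The classical-quantum correspondence now involves only normalizable states. Every classical field in ${\cal H}(\theta_0)$ has a unique expansion $f^\sigma=\sum c^\sigma_{pnl}f_{pnl}$, convergent in norm, with $c^\sigma_{pnl}=\int d\Gamma f_{pnl}^*f^\sigma$. This field is the average value of (\ref{fop}) in the coherent state with the amplitudes $c^\sigma_{pnl}$. The mean photon number is $\sum|c^\sigma_{pnl}|^2$, and the mean angular momentum, whenever it exists, is $\hbar\sum(l+\sigma)|c^\sigma_{pnl}|^2$.

\section{Localization of photon wave functions}\label{eight}

The fall-off of the beams is governed by $\mu$. At a fixed time and for large $r$, the definitions (\ref{shmu}) give
\begin{equation}
\mu(S-\mu)=AB+\tau^2\rho^2=\tau^2r^2+O(r).
\end{equation}
Since $S$, $h$, and $\mu$ are $O(r)$, it follows that $|\mu|\ge{\rm const}\,r$ in all directions and that $h/\mu$ is bounded. Next, $|S|^2=|T+2i\tau\rho|\,|T-2i\tau\rho|$. The smaller of these factors is at least $a$, and the larger is at least $\max(|T|,|S|)\ge|h|$, so that $|h/S^2|\le1/a$. Each term that multiplies $\chi_l$ in (\ref{sum}) is proportional to $S^{-m_1-m_2}(h/\mu)^{m_2}(h/S^2)^{m_3}$ and is therefore bounded. Thus, all LJ beams fall off at least as fast as $r^{-b-1}$, where $b$ is at our disposal.

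A much stronger localization is possible if we admit an exponential function. For $0<\alpha<1$ and $r_0>0$, the function
\begin{equation}\label{stable}
G(\mu)=\exp\left[-(\mu/r_0)^\alpha\right]
\end{equation}
is the Laplace transform of the one-sided stable density $g(q)$, which is bounded and positive almost everywhere on $q>0$ \cite{pollard}. We put this $g(q)$ in place of $q^b$ in (\ref{fpoly}). For each $l$, we replace the polynomials (\ref{bigpi}) by those obtained from the monomials in $q$ and $u$, ordered by degree, through the Gram-Schmidt procedure with the weight
\begin{equation}\label{weight}
W_l(q,u)=u^{|l|}(q+u)^{2j-|l|}\,g(q)^2\,e^{-2as}.
\end{equation}
Apart from factorials, this procedure requires only the constants $\int_0^\infty dq\,q^Kg^2e^{-2aq}$. For $\alpha=1/2$ we have $g=(4\pi r_0q^3)^{-1/2}e^{-1/(4r_0q)}$, and these constants are given by Macdonald functions.

The new wave functions are orthonormal by construction. To prove that they are complete, let a square integrable $f(q,u)$ be orthogonal to $\sqrt{W_l}$ times every polynomial. The product $f\sqrt{W_l}\,e^{a(q+u)/2}$ is integrable by the Schwarz inequality. The Fourier transform of $f\sqrt{W_l}$ is then analytic near the real plane, and all its derivatives vanish at the origin. Hence $f\sqrt{W_l}=0$, and $f=0$ almost everywhere.

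The RS vectors are again given by the first formula in (\ref{lj}) and by (\ref{ljm}), now with $\chi_l$ taken from (\ref{chi}) and (\ref{stable}). The differentiations multiply $G(\mu)$ by polynomials in the coordinates, $1/S$, $1/h$, $1/\mu$, and $\mu^\alpha$. By (\ref{bounds}), these factors are regular and grow at most like a power of $r$. Since ${\rm Re}\,\mu>0$, we also have ${\rm Re}\,\mu^\alpha\ge|\mu|^\alpha\cos(\pi\alpha/2)$. We conclude that {\em for every aperture and every $0<\alpha<1$, the space ${\cal H}(\theta_0)$ has an orthonormal basis with definite helicity and angular momentum, whose fields are elementary functions and satisfy}
\begin{equation}\label{fall}
|{\bm F}({\bm r},t)|\le c_1\exp(-c_2r^\alpha).
\end{equation}
The positive constants $c_1$ and $c_2$ may depend on the mode and on $t$.

The value $\alpha=1$ cannot be attained by any nonzero field with an aperture $\theta_0<\pi$. The reason is of the Paley-Wiener type, as in Ref.~\cite{loc}, where individual photon states with almost exponential fall-off were found. If (\ref{fall}) held with $\alpha=1$ at some instant, the spatial Fourier transform $\tilde{\bm F}({\bm k})$ would be real analytic. The projections $(\tilde{\bm F}\pm i{\bm k}\times\tilde{\bm F}/k)/2$ would then be real analytic in the connected region ${\bm k}\ne0$. By (\ref{plane}), their lengths are $\sqrt\hbar\,|\psi^+({\bm k})|$ and $\sqrt\hbar\,|\psi^-(-{\bm k})|$. Each projection vanishes on an open set, so that both would vanish identically.

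\section{Absence of rational beams}\label{nine}

When all directions are allowed, there are complete sets of rational fields \cite{lz,kl}. One may ask whether a better construction could remove the square root from the LJ beams. We shall answer this question with the help of the radiation field of Friedlander \cite{fried}.

Let ${\bm F}$ have finite energy $E$. For a unit vector ${\bm n}$ and a real number $\eta$, we define ${\bm W}_t(\eta,{\bm n})=r{\bm F}(r{\bm n},t)$ if $r=ct-\eta$ is positive, and ${\bm W}_t=0$ otherwise. We also define
\begin{equation}\label{rad}
{\bm W}(\eta,{\bm n})=\frac{\sqrt\hbar}{4\pi^2i}\,{\bm e}({\bm n})\int_0^\infty\!dk\,k\left(\psi^+(k{\bm n})e^{-ik\eta}-\psi^-(k{\bm n})^*e^{ik\eta}\right).
\end{equation}
The integrals of $|{\bm W}_t|^2$ and of $|{\bm W}|^2$ over $\eta$ and ${\bm n}$ are both equal to $E$, the first by energy conservation and the second by the Plancherel theorem. Suppose for a moment that the amplitudes are smooth and have compact supports away from the $k_z$ axis. The angular integration in (\ref{plane}) then has two stationary points, ${\bm k}=\pm k{\bm n}$. As $t\to\infty$, the first one gives (\ref{rad}). The second carries the factors $e^{\mp ik(ct+r)}$, and its contribution tends to zero by the Riemann-Lebesgue lemma. Pointwise convergence and the equality of the norms imply that ${\bm W}_t\to{\bm W}$ in the mean square. Such amplitudes are dense, and the maps from ${\bm F}$ to ${\bm W}_t$ and to ${\bm W}$ are linear isometries. The convergence, therefore, holds for all fields of finite energy. In particular, ${\bm W}_t\to{\bm W}$ almost everywhere along some sequence of times.

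Now let the components of ${\bm F}$ be rational functions of $x,y,z,t$. The vector ${\bm n}$ is rational in ${\rm Re}\,\zeta$ and ${\rm Im}\,\zeta$. For $ct>\eta$, each component of ${\bm W}_t$ is then a ratio of two polynomials in $t$, whose coefficients are polynomials in $\eta$, ${\rm Re}\,\zeta$, and ${\rm Im}\,\zeta$. Its limit is finite almost everywhere, so that it is either zero or the ratio of the leading coefficients. Thus, ${\bm W}$ is a rational function. If $\psi^\pm$ vanish in an open set of directions, then by (\ref{rad}) this rational function vanishes on an open set. It vanishes identically, and $E=0$. We have shown that {\em no nonzero rational solution of the Maxwell equations with finite energy has an aperture smaller than $\pi$}. The LJ beams, being algebraic functions of degree two, have the lowest possible degree.

\section{Conclusions}

We have constructed modes of the electromagnetic field that are exact, explicit, orthonormal, and complete, and that have finite energy and no plane waves outside a prescribed cone. The exact LG beams are finite combinations of their limits. The helicity and the angular momentum of each mode are sharp. The other two labels count the nodes of the wave function in momentum space, and we do not claim that they are eigenvalues of generators of space-time symmetries.

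The construction rests on the fact that the cone becomes a quadrant with a flat measure, on which polynomial factors preserve the closed form of the field. One choice of the weight gives the LJ beams, with explicit coefficients and a fall-off faster than a prescribed power. Another choice gives almost exponential localization, at the cost of coefficients defined by the Gram-Schmidt procedure. The algebraic degree of the first basis and the range $\alpha<1$ of the second cannot be improved, even for a single beam.

\end{document}
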